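\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tX}{\widetilde X}
\newcommand{\tP}{\widetilde P}
\newcommand{\ttau}{\widetilde\tau}
\newcommand{\td}{\tau_\partial}
\newcommand{\ub}{\bar u}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Classification of quasi-stationary distributions and of their domains of attraction for absorbed multi-dimensional diffusions with killing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
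We consider absorbed diffusions with killing in $\RR^d$ whose drift is a bounded perturbation of a strongly dissipative vector field. We determine all their quasi-stationary distributions, and the exact domain of attraction of each. Apart from the minimal one, the extremal quasi-stationary distributions are indexed by a rate and by an orbit of the vector field that exists for all negative times. The conditional distributions converge if and only if the initial law, weighted by the survival probability and transported by the deterministic flow, converges. When the killing rate varies slowly at infinity, this criterion is explicit. For Ornstein--Uhlenbeck drifts it is multivariate regular variation. No reversibility is assumed, and the absorbing set may be any compact set with connected complement. The results follow from a general theorem which also applies to some unbounded boundaries, degenerate noises and processes with jumps.
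\end{abstract}

\noindent\textit{Keywords:} diffusions with killing; absorbed process; quasi-stationary distribution; domain of attraction; coming down from infinity; regular variation.

\medskip\noindent\textit{2020 Mathematics Subject Classification.} Primary: 60J60; 60F99; 60J50. Secondary: 60B10; 60G70.

\section{Introduction}

Let $X$ be a Markov process on $E\cup\{\partial\}$ which is sent to the cemetery point $\partial$, by absorption or killing, at time $\td$. For a probability measure $\mu$ on $E$, write
\[
\Phi_t\mu=\PP_\mu(X_t\in\cdot\mid t<\td).
\]
A \emph{quasi-stationary distribution} (QSD) is a probability measure $\nu$ with $\Phi_t\nu=\nu$ for all $t$. It satisfies $\PP_\nu(t<\td)=e^{-\lambda t}$ for some $\lambda\ge0$, called its \emph{rate}. Its \emph{domain of attraction} is the set of all $\mu$ such that $\Phi_t\mu\to\nu$. The two basic problems of the theory are to find all QSDs and to find their domains of attraction; see \cite{CMS,vDP,MV}.

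Both problems are well understood when a single QSD attracts every initial law. Champagnat and Villemonais \cite{CV17} prove that this happens, uniformly and exponentially fast, for a large class of one-dimensional diffusions with killing that come down from infinity. They use the criterion of \cite{CV16}, and results of the same kind hold in higher dimension \cite{CCV,HQSY}.

Much less is known when the process does not come down from infinity. In dimension one and without killing, the QSDs then form a one-parameter family, if there are any \cite{vD,CMS}. Sufficient conditions of attraction are known for drifted Brownian motion \cite{MPS}, the Ornstein--Uhlenbeck process \cite{LS}, Kummer diffusions \cite{Ya} and an absorbed random walk \cite{Po}. Branching processes can be treated through generating functions \cite{RVJ,Ma,LRSS,Li}. For general multi-dimensional diffusions, Lyapunov methods \cite{CV23} produce one QSD and a part of its domain of attraction, and do not describe the other QSDs. Outside the branching setting, we know of no diffusion in dimension $d\ge2$ with several QSDs for which either problem had been solved.

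We solve both problems for the diffusions
\begin{equation}\label{eq:sde}
dX_t=b(X_t)\,dt+\sigma(X_t)\,dB_t
\end{equation}
in any dimension, absorbed on a compact set and killed at a measurable rate $\kappa$, when $b$ is a bounded perturbation of a strongly dissipative field $\beta$. The answer is expressed through the flow $\ph_t$ of $\dot z=\beta(z)$. There is a minimal QSD $\alpha$, with rate $\lambda_0$. Every other extremal QSD corresponds to a rate $\lambda<\lambda_0$ and to an orbit of $\ph$ which does not explode backward in time (Theorem~\ref{thm:class}). For an arbitrary initial law, $\Phi_t\mu$ converges if and only if the law of $\ph_t(X_0)$ given $t<\td$ converges (Theorem~\ref{thm:doa}). If $\kappa$ varies slowly at infinity, the diffusion has exactly the same domains of attraction as an explicit deterministic killed flow (Theorem~\ref{thm:explicit}). These domains then depend on the noise and on $b-\beta$ only through the number $\lambda_0$.

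For example, suppose that $b(x)+x$ is bounded, that $\kappa$ has compact support and that $\lambda_0>0$. Then:
\begin{itemize}
\item the QSDs other than $\alpha$ are labelled by a rate $\lambda\in(0,\lambda_0)$ and a probability measure $\zeta$ on the directions at infinity;
\item $\mu$ is attracted to the QSD labelled $(\lambda,\zeta)$ if and only if $\mu$ is regularly varying with index $\lambda$ and spectral measure $\zeta$;
\item $\mu$ is attracted to $\alpha$ if and only if $r\mapsto\int_{|x|\le r}(1\vee|x|)^{\lambda_0}\mu(dx)$ is slowly varying;
\item for any other $\mu$, the conditional distributions do not converge to a probability measure.
\end{itemize}
This parallels the classification of stable laws and their domains of attraction, with $\lambda_0$ in the role of the exponent $2$.

The proof is probabilistic. Its main step shows that the process conditioned to survive stays at bounded distance from the deterministic orbit of its starting point, and forgets everything except this orbit. The estimates are uniform in the orbit and in the time horizon. They rest on a Harnack inequality for survival probabilities whose constants depend neither on time nor on position. Once it is proved, we apply the Harris argument of Hairer and Mattingly \cite{HM} to a Doob transform, in the spirit of \cite{Wh,CV23}. The idea that orbits of the drift label boundary points at infinity appears, for planar Ornstein--Uhlenbeck processes, in \cite{COR}. A Martin boundary representation of the QSDs of countable chains is given in \cite{BJ}. Strong dissipativity is essential to our method, and weakly confining drifts, such as constant ones, are not covered.

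Section~\ref{sec:setting} defines the processes. Section~\ref{sec:results} states the results under a general Condition~(C), checks this condition for diffusions and gives the explicit criteria. Examples are in Section~\ref{sec:examples}. Section~\ref{sec:follow} proves that the conditioned process follows the flow, and Section~\ref{sec:proofs} deduces the main results.

\section{Absorbed processes with killing and their flow}\label{sec:setting}

Let $\beta:\RR^d\to\RR^d$ be locally Lipschitz, with $\beta(0)=0$ and, for some $\omega>0$,
\begin{equation}\label{eq:diss}
\langle\beta(x)-\beta(y),x-y\rangle\le-\omega|x-y|^2,\qquad\forall x,y\in\RR^d.
\end{equation}
No bound on the growth of $\beta$ is imposed. Its flow $(\ph_t)_{t\ge0}$ satisfies $|\ph_tx-\ph_ty|\le e^{-\omega t}|x-y|$, and each $\ph_t$ is a homeomorphism from $\RR^d$ onto an open set. Fix a nonempty closed set $S\subset\RR^d$ with $\ph_t(S)\subset S$ for all $t\ge0$, and put
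\[
\cA=\bigcap_{t\ge0}\ph_t(S),\qquad \Sigma=\{\theta\in\cA:\ |\theta|=1\}.
\]
Thus $\cA$ is the Borel set of points whose backward orbit exists for all times and stays in $S$. It contains $0$, and $\ph_t$ is a bijection of $\cA$ for every $t\in\RR$. Each point of $\cA\setminus\{0\}$ is $\ph_s\theta$ for a unique $(s,\theta)\in\RR\times\Sigma$.

Let $E\subset S$ be a Borel set. Let $\tX$ be a c\`adl\`ag Markov process on $E\cup\{\partial\}$, absorbed at $\partial$ at time $\ttau$, with transition kernel $\tP_t$ on $E$. The killing rate is a Borel function $\kappa:\RR^d\to[0,\infty)$ such that
\begin{equation}\label{eq:kappa}
|\kappa(x)-\kappa(y)|\le K_0(1+|x-y|),\qquad\forall x,y\in\RR^d.
\end{equation}
For instance, $\kappa$ may be the sum of a bounded measurable function and a Lipschitz function. The process $X$ is $\tX$ killed at rate $\kappa$. Its semigroup and survival probability are
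\[
P_tf(x)=\EE_x\Big[e^{-\int_0^t\kappa(\tX_s)ds}f(\tX_t);\,t<\ttau\Big],\qquad u_t(x)=P_t1(x)=\PP_x(t<\td).
\]
Besides $\Phi_t\mu$, we consider
\begin{equation}\label{eq:R}
\mu^t(dx)=\frac{u_t(x)\,\mu(dx)}{\mu(u_t)},\qquad R_t\mu=(\ph_t)_*\mu^t=\PP_\mu(\ph_tX_0\in\cdot\mid t<\td).
\end{equation}
Our main case is the following.

\bigskip\noindent\textbf{Condition (D)} The set $E=D$ is open, connected and unbounded, and $\partial D\subset B(0,R_*)$ for some $R_*$. The matrix $\sigma(x)\in\RR^{d\times d}$ is bounded and Lipschitz in $x$, and $\sigma\sigma^T$ is uniformly positive definite. The drift $b$ is measurable and $b-\beta$ is bounded. The process $\tX$ solves \eqref{eq:sde} and is absorbed on leaving $D$.

\bigskip In this case we take $S=D\cup\overline B(0,R_*)$. This is $\RR^d$, unless $d=1$ and $D$ is a half-line.

Weak convergence always means convergence on $\RR^d$ to a probability measure. The letters $c,C$ denote positive constants which may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

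\section{Quasi-stationary distributions and their domains of attraction}\label{sec:results}

\subsection{Classification and convergence}

On $\{t<\ttau\}$, let $\Delta_t=\sup_{s\le t}|\tX_s-\ph_s\tX_0|$. The next condition involves only the process without killing, on a bounded time interval.

\bigskip\noindent\textbf{Condition (C)} There are a Borel set $G\subset E$ with $\sup_{z\in S}\operatorname{dist}(z,G)<\infty$ and a bounded Borel set $E_0\subset E$ such that the following hold for $t\in[1,2]$, with constants independent of $t$.
\begin{itemize}
\item[(C1)] For every $p>0$, $\sup_{x\in E}\EE_x[e^{p\Delta_t};\,t<\ttau]\le C_p$.
\item[(C2)] $\tP_t(x,G)>0$ for all $x\in E$, and $\tP_t(y,G)\ge c$ for all $y\in G$.
\item[(C3)] For all $R,\eps>0$ there is $\delta>0$ such that, for $x,y\in E$ and Borel $A\subset E$,
\[
|x-y|\le R,\quad \tP_t(x,A)\ge\eps,\quad \tP_t(y,E)\ge\eps\quad\Longrightarrow\quad\tP_t(y,A)\ge\delta.
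\]
\item[(C4)] For every $p>0$, $\EE_x[e^{p\Delta_t};\,t<\ttau]\le C_p\,\tP_t(x,G)$ for all $x\in E\setminus E_0$.
\end{itemize}

One should think of $G$ as the set of points away from the absorbing boundary. If $E\setminus G$ is bounded, (C4) follows from (C1) and (C2). We show in Subsection~\ref{sec:onC} that (D) implies (C). We first attach a probability measure to each point of $\cA$.

\begin{prop}\label{prop:pi}
Assume \textup{(C)}. There are probability measures $(\pi_z)_{z\in\cA}$ on $E$, continuous in $z$ for the total variation norm, such that $\|\Phi_{t_n}\delta_{x_n}-\pi_z\|_{TV}\to0$ whenever $t_n\to\infty$, $x_n\in G$ and $\ph_{t_n}x_n\to z$. They satisfy $\sup_{z}\int e^{|x-z|}\pi_z(dx)<\infty$ and
\begin{equation}\label{eq:equiv}
\pi_zP_t=w_t(z)\,\pi_{\ph_tz},\qquad\text{where }w_t(z)=\pi_z(u_t),\quad t\ge0.
\end{equation}
In particular, $\alpha=\pi_0$ is a QSD.
\end{prop}

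Let $\lambda_0$ be the rate of $\alpha$. Put $w_{-t}(z)=1/w_t(\ph_{-t}z)$, so that $w_{s+t}(z)=w_s(z)w_t(\ph_sz)$ for all real $s,t$. For a measure $\rho$ on $\cA$, write $\pi(\rho)=\int\pi_z\,\rho(dz)$. We will see that $w_s(\theta)\asymp e^{-\lambda_0s}$ for $s\ge0$ and $\theta\in\Sigma$. Hence, for $0\le\lambda<\lambda_0$, we may define
\[
\Sigma_\lambda=\Big\{\theta\in\Sigma:\int_0^\infty e^{-\lambda s}w_{-s}(\theta)\,ds<\infty\Big\},\qquad
\rho_{\lambda,\theta}=\frac{\int_\RR e^{\lambda s}w_s(\theta)\,\delta_{\ph_s\theta}\,ds}{\int_\RR e^{\lambda s}w_s(\theta)\,ds}\quad(\theta\in\Sigma_\lambda).
\]
For a probability measure $\zeta$ on $\Sigma_\lambda$, let $\rho_{\lambda,\zeta}=\int\rho_{\lambda,\theta}\,\zeta(d\theta)$. The smallest rate of killing along a backward orbit is
\[
\lambda_*=\inf_{\theta\in\Sigma}\ \limsup_{s\to\infty}\frac1s\log w_{-s}(\theta),\qquad\inf\emptyset=+\infty.
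\]

\begin{thm}\label{thm:class}
Assume \textup{(C)}. The only QSD with rate at least $\lambda_0$ is $\alpha$. For each $\lambda\in[0,\lambda_0)$, the map $\zeta\mapsto\pi(\rho_{\lambda,\zeta})$ is a bijection from the probability measures on $\Sigma_\lambda$ onto the QSDs with rate $\lambda$.

Consequently, the QSD is unique if and only if $\lambda_*\ge\lambda_0$. Otherwise, the set of rates is $(\lambda_*,\lambda_0]$ or $[\lambda_*,\lambda_0]$.
\end{thm}

\begin{thm}\label{thm:doa}
Assume \textup{(C)}. For every probability measure $\mu$ on $E$, the following are equivalent as $t\to\infty$:
\begin{itemize}
\item[\textup{(i)}] $\Phi_t\mu$ converges weakly;
\item[\textup{(ii)}] $\Phi_t\mu$ converges in total variation to a QSD;
\item[\textup{(iii)}] $R_t\mu$ converges weakly.
\end{itemize}
Moreover, $\mu$ is attracted to $\alpha$ if and only if $R_t\mu\to\delta_0$, and $\mu$ is attracted to $\pi(\rho_{\lambda,\zeta})$ if and only if $R_t\mu\to\rho_{\lambda,\zeta}$.
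\end{thm}

The uniform convergence studied in \cite{CV17} corresponds to an extreme case of this picture.

\begin{prop}\label{prop:unif}
Assume \textup{(C)} with $E_0=\emptyset$. Then $\sup_\mu\|\Phi_t\mu-\alpha\|_{TV}\to0$ if and only if $\ph_t(S)$ is bounded for some $t$, and the convergence is then exponential.
\end{prop}

These results are proved in Section~\ref{sec:proofs}.

\subsection{On Condition (C)}\label{sec:onC}

Under (D), let $Y$ be the solution of \eqref{eq:sde} in $\RR^d$, with neither absorption nor killing. We use two known facts. The first is Wang's log-Harnack inequality \cite[Thm.\,1.1]{Wa}. If $b=\beta$, then for $t\in[1,2]$ and bounded measurable $f\ge1$,
\begin{equation}\label{eq:wang}
\EE_x\log f(Y_t)\le\log\EE_yf(Y_t)+C|x-y|^2,\qquad\forall x,y\in\RR^d.
\end{equation}
It requires only that $\sigma$ be Lipschitz and uniformly elliptic and that the drift be continuous and one-sided Lipschitz. The second is classical \cite{Ar}. If $O$ is bounded, open and connected, then $Y$ killed outside $O$ has a transition density which is positive and continuous on $(0,\infty)\times O\times O$ and bounded at each fixed time.

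\begin{prop}\label{prop:D}
Condition \textup{(D)} implies Condition \textup{(C)}, with $G=\{x\in D:|x|\ge R_*\}$ and $E_0=D\setminus G$.
\end{prop}

\begin{proof}
By It\^o's formula and \eqref{eq:diss}, the process $(1+|Y_s-\ph_sY_0|^2)^{1/2}$ has a drift bounded from above and a bounded diffusion coefficient. Hence $\sup_{s\le2}|Y_s-\ph_sY_0|$ has Gaussian tails, uniformly in $Y_0$. This gives (C1).

Positivity of killed densities gives the first part of (C2), and the second part for $|y|\le R_*+1$. From a point $y\in G$ with $|y|>R_*+1$, the process stays in $G$ until it hits the sphere of radius $R_*+1$. From there it stays in $\{R_*<|x|<R_*+2\}$ for two units of time with probability at least $c$. This proves (C2), and (C4) follows.

Fix $R,\eps$, and let $x,y,A,t$ satisfy the hypotheses of (C3). We first claim that $\PP_y(Y_t\in A)\ge\delta_1$ for some $\delta_1=\delta_1(R,\eps)>0$. If $b=\beta$, this follows from \eqref{eq:wang} with $f=1+M\one_A$ and $M$ large. In general, Girsanov's theorem and the Cauchy--Schwarz inequality show that the probabilities $q,q'$ of an event before time $2$ under the drifts $b$ and $\beta$ satisfy $q^2\le Cq'$ and $q'^2\le Cq$. The claim follows.

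Choose $R_1$ so large that, when $|\ph_ty|\ge R_1$, the process $Y$ started from $y$ meets $B(0,R_*)$ before time $t$ with probability at most $\delta_1/2$. In this case $\tP_t(y,A)\ge\delta_1/2$.

Suppose now that $|\ph_ty|<R_1$, so that $|\ph_tx|<R_1+R$. As $\beta$ is locally bounded, there is $\eta=\eta(R,\eps)\in(0,1/2)$ such that both orbits lie in $B(0,R_1+R+1)$ during $[t-2\eta,t]$. Use the Gaussian tail bound, the Markov property at time $s-\eta$ and the boundedness of killed densities. We obtain a ball $O$ and a constant $C'$, depending only on $R$ and $\eps$, such that
\[
\PP_v(Y_s\in A')\le C'\operatorname{Leb}(A'\cap O)+\eps/4
\]
for $v\in\{x,y\}$, $s\in\{t-\eta,t\}$ and all Borel $A'$. Take a compact $F\subset D$ with $C'\operatorname{Leb}((D\cap O)\setminus F)\le\eps/4$. Then $C'\operatorname{Leb}(A\cap F)\ge\eps/2$ and $\tP_{t-\eta}(y,F)\ge\eps/2$. The density of $\tP_\eta$ is bounded below on $F\times F$, because $D$ is connected. This proves (C3).
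\end{proof}

\subsection{Explicit criteria}

Theorems~\ref{thm:class} and~\ref{thm:doa} involve the weights $u_t$ and $w_t$. These can be computed when, for some $\chi\in(0,1)$ and some $C^1$ function $k\ge0$,
\begin{equation}\label{eq:slow}
|\kappa(x)-k(x)|+|\nabla k(x)|\le C(1+|x|)^{-\chi},\qquad\forall x\in\RR^d.
\end{equation}
Let $\kappa^*(x)=k(x)$ for $|x|>1$ and $\kappa^*(x)=\lambda_0$ for $|x|\le1$. Let $Z$ be the process on $S$ which \emph{follows the flow deterministically} and is killed at rate $\kappa^*$. Its survival probability and conditional distributions are
\[
u_t^*(x)=\exp\Big(-\int_0^t\kappa^*(\ph_sx)\,ds\Big),\qquad R^*_t\mu=\frac{(\ph_t)_*(u^*_t\mu)}{\mu(u^*_t)}.
\]

\begin{thm}\label{thm:explicit}
Assume \textup{(D)} and \eqref{eq:slow}. There is a rate-preserving bijection $\rho^*\mapsto\nu$ from the QSDs of $Z$ onto the QSDs of $X$, sending $\delta_0$ to $\alpha$, such that for every probability measure $\mu$ on $D$,
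\[
\|\Phi_t\mu-\nu\|_{TV}\to0\quad\Longleftrightarrow\quad R_t^*\mu\to\rho^*\text{ weakly}.
\]
Moreover,
\[
\Sigma_\lambda=\Big\{\theta\in\Sigma:\int_0^\infty\exp\Big(\int_0^s\big(k(\ph_{-r}\theta)-\lambda\big)\,dr\Big)ds<\infty\Big\}.
\]
\end{thm}

When $k=0$ this becomes a condition on the tail of $\mu$. Let $T(x)=\inf\{t\ge0:|\ph_tx|\le1\}$ and $\Theta(x)=\ph_{T(x)}x$. Both are continuous functions of $x$.

\begin{cor}\label{cor:tail}
Assume \textup{(D)}, \eqref{eq:slow} with $k=0$, and $\lambda_0>0$.
\begin{itemize}
\item[\textup{(i)}] The QSDs other than $\alpha$ are labelled bijectively by the pairs $(\lambda,\zeta)$, where $\lambda\in(0,\lambda_0)$ is the rate and $\zeta$ is a probability measure on $\Sigma$. In particular, the QSD is unique if and only if $\cA=\{0\}$.
\item[\textup{(ii)}] The labelling can be chosen so that $\mu$ is attracted to the QSD $(\lambda,\zeta)$ if and only if $\mu(T>t)>0$ for all $t$ and the law of $(T-t,\Theta)$ under $\mu(\cdot\mid T>t)$ converges weakly to $\mathrm{Exp}(\lambda)\otimes\zeta$.
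\item[\textup{(iii)}] $\mu$ is attracted to $\alpha$ if and only if $U(t)=\int_{\{T\le t\}}e^{\lambda_0T}d\mu$ satisfies $U(t+1)/U(t)\to1$.
\item[\textup{(iv)}] $\alpha$ attracts every initial law if and only if $T$ is bounded on $D$.
\end{itemize}
\end{cor}

\section{Examples and comparison with existing results}\label{sec:examples}

\subsection{On diffusions in exterior domains}

In the first three examples we assume (D) and $\lambda_0>0$.

\bigskip\noindent\textbf{Example 1.} Let $\beta(x)=-x$ and let $\kappa$ be bounded with compact support. For $|x|>1$ we have $T(x)=\log|x|$ and $\Theta(x)=x/|x|$. Condition (ii) of Corollary~\ref{cor:tail} says that the law of $(|x|/r,\,x/|x|)$ under $\mu(\cdot\mid|x|>r)$ tends to the product of a Pareto law of index $\lambda$ and $\zeta$. This is multivariate regular variation, and we obtain the statement of the introduction.

A drift $\beta(x)=Ax$, where all eigenvalues of $A$ have negative real part, satisfies \eqref{eq:diss} after a linear change of coordinates. The corollary therefore covers all stable, non-degenerate Ornstein--Uhlenbeck processes, reversible or not. It also covers Langevin diffusions whose potential is a smooth Lipschitz perturbation of a smooth strongly convex function.

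\bigskip\noindent\textbf{Example 2.} In the plane, let $\beta(x)=(-x_1,\,-x_2-x_2^3)$, with $\kappa$ as in Example~1. Only the second coordinate comes down from infinity, and $\cA=\RR\times\{0\}$. For each $\lambda\in(0,\lambda_0)$ there are exactly two extremal QSDs, however the coordinates are coupled through $\sigma$, $b-\beta$, $\kappa$ and $D$.

\bigskip\noindent\textbf{Example 3.} Let $d\ge2$, $\beta(x)=-x$ and $\kappa(x)=k_\infty(x/|x|)+O(|x|^{-\chi})$, with $k_\infty$ of class $C^1$ on the sphere. The extremal QSDs with rate $\lambda<\lambda_0$ are indexed by the directions $\theta$ such that $k_\infty(\theta)<\lambda$. The QSD is unique if and only if $\min k_\infty\ge\lambda_0$, the case of equality included.

\subsection{On unbounded boundaries, degenerate noise and jumps}

\noindent\textbf{Example 4.} Let $E=(0,\infty)^d$, $S=\overline E$ and $d\tX^i_t=-c_i\tX^i_t\,dt+dB^i_t$ with $c_i>0$. The process is absorbed when a coordinate vanishes. We check (C) with $G=[1,\infty)^d$ and $E_0=\emptyset$. The kernel $\tP_t(x,\cdot)$ has density
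\[
v\mapsto\prod_i\big[n_{i,t}(v_i-e^{-c_it}x_i)-n_{i,t}(v_i+e^{-c_it}x_i)\big],
\]
where $n_{i,t}$ is the centered Gaussian density with variance $(1-e^{-2c_it})/(2c_i)$. Hence $\tP_t(x,G)\asymp\tP_t(x,E)\asymp\prod_i(x_i\wedge1)$, which gives (C2). The density has a Gaussian upper bound, and it is bounded below when $|v-\ph_tx|$ is bounded and all $x_i,v_i$ are bounded away from $0$. This gives (C3). A coordinate started from $x_i<1$ reaches $2$ before $0$ with probability $O(x_i)$. The strong Markov property at that time and independence give $\EE_x[e^{p\Delta_t};t<\ttau]\le C_p\prod_i(x_i\wedge1)$, hence (C1) and (C4).

So Theorems~\ref{thm:class} and~\ref{thm:doa} hold for every $\kappa$ satisfying \eqref{eq:kappa}. For $\kappa=0$, the density above yields
\[
w_s(z)=\prod_{i:\,z_i>0}\frac{\operatorname{erf}(\sqrt{c_i}\,e^{-c_is}z_i)}{\operatorname{erf}(\sqrt{c_i}\,z_i)}\ \prod_{i:\,z_i=0}e^{-c_is}.
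\]
Thus $\lambda_0=\sum_ic_i$, and $\theta\in\Sigma_\lambda$ if and only if $\sum_{i:\theta_i=0}c_i<\lambda$. Each face of the orthant starts to carry QSDs at its own threshold.

\bigskip\noindent\textbf{Example 5.} Let $E=\RR^d$ and $d\tX_t=A\tX_t\,dt+dL_t$, with $A$ as in Example~1. Here $L$ is a L\'evy process with bounded jumps whose Gaussian part satisfies Kalman's rank condition. Then $\tX_t-e^{tA}\tX_0$ is the sum of a non-degenerate Gaussian vector and an independent vector. Shifting the Gaussian vector gives $\tP_t(x,\cdot)^2\le C_R\tP_t(y,\cdot)$ for $|x-y|\le R$, hence (C3). Condition (C1) holds because the jumps are bounded, and (C2), (C4) hold with $G=E$. This includes the kinetic Langevin process in a harmonic potential, killed at any rate satisfying \eqref{eq:kappa}.

\subsection{Comparison with the literature}

The existence of $\alpha$, and its attraction of initial laws with light tails, are obtained for large classes of diffusions in \cite{CV23}. Our contribution is the description of all the other QSDs and the necessary and sufficient conditions of attraction, including the one for $\alpha$.

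For the Ornstein--Uhlenbeck process on the half-line, Lladser and San Mart\'in \cite{LS} prove attraction to a non-minimal QSD when $\mu$ has a regularly varying density. Yamato \cite{Ya} shows that a regularly varying tail suffices. Corollary~\ref{cor:tail} shows that this is also necessary, and that it remains so under bounded perturbations of the drift, with killing, and in every dimension. Yamato also reduces the one-dimensional problem without killing to the tail of the absorption time. Such a reduction is not available here, since many QSDs share the same rate.

The comparison between $\lambda_0$ and the killing rate at infinity is central in the one-dimensional works of Steinsaltz and Evans \cite{SE} and Kolb and Steinsaltz \cite{KS}. They treat compactly supported initial laws and allow drifts much more general than ours. In Theorem~\ref{thm:class} the same comparison, made along each backward orbit, decides uniqueness.

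\section{The conditioned process follows the flow}\label{sec:follow}

We assume (C) throughout this section. Let $\TT=\{0\}\cup[1,\infty)$; every element of $\TT$ is a finite sum of steps with lengths in $[1,2]$. Choose $R_0$ and a Borel map $z\mapsto y(z)$ from $S$ to $G$ with $|y(z)-z|\le R_0$. Put $K_1=2K_0$, $K=(K_1+1)/(1-e^{-\omega})$, and
\[
\ub_t(z)=u_t(y(z)),\qquad \psi_{t,z}(x)=e^{(K+1)|x-z|}\,\frac{\ub_t(z)}{u_t(x)}\qquad(z\in S,\ x\in E).
\]
By (C2), $u_t>0$ on $E$.

\begin{thm}\label{thm:follow}
There are $C<\infty$ and $\gamma\in(0,1)$ such that, for all $z\in S$, $x,x'\in E$ and $y\in G$:
\begin{itemize}
\item[\textup{(a)}] $u_t(x)\le Ce^{K|x-z|}\ub_t(z)$ and $\ub_t(z)\le Ce^{K|y-z|}u_t(y)$, for $t\in\TT$;
\item[\textup{(b)}] $\EE_x[\psi_{\ell,\ph_sz}(X_s)\mid s+\ell<\td]\le C\psi_{s+\ell,z}(x)$, for $s,\ell\in\TT$;
\item[\textup{(c)}] $\|\Phi_t\delta_x-\Phi_t\delta_{x'}\|_{TV}\le C\gamma^t\big(\psi_{t,z}(x)+\psi_{t,z}(x')\big)$, for $t\ge1$.
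\end{itemize}
\end{thm}

Note that (a) gives $\psi_{t,z}(x)\ge ce^{|x-z|}$, and $\ub_t(z)\le Ce^{K|z-z'|}\ub_t(z')$ for $z,z'\in S$.

\begin{proof}
In this proof $r\in[1,2]$, and constants do not depend on $r$, $t$ or $z$.

\medskip\noindent\textit{Step 1: estimates over one step.}\\
Let $g_r(z)=\exp(-\int_0^r\kappa(\ph_sz)ds)$ and $P^z_r=P_r/g_r(z)$. Under $\PP_x$, on $\{r<\ttau\}$, \eqref{eq:kappa} gives
\begin{equation}\label{eq:weights}
\Big|\int_0^r\kappa(\tX_s)\,ds-\int_0^r\kappa(\ph_sz)\,ds\Big|\le K_1(1+\Delta_r+|x-z|).
\end{equation}
Since $|\tX_r-\ph_rz|\le\Delta_r+e^{-\omega}|x-z|$, Condition (C1) implies, for every $p\ge K$,
\begin{equation}\label{eq:F1}
P_r^z\big(e^{p|\cdot-\ph_rz|}\big)(x)\le C_p\,e^{(pe^{-\omega}+K_1)|x-z|}\le C_p\,e^{(p-1)|x-z|}.
\end{equation}
By (C1) and (C2), after enlarging $R_0$, we have $\PP_y(\tX_r\in G,\ \Delta_r<R_0)\ge c$ for $y\in G$. So there is $c_1>0$ with
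\begin{equation}\label{eq:F2}
P_r^z\big(y,\,G\cap B(\ph_ry,R_0)\big)\ge c_1,\qquad y\in G,\ |y-z|\le R_0.
\end{equation}

We claim that for all $R,\eps>0$ there is $C_{R,\eps}$ with the following property. If $x,y\in E$ are within distance $R$ of $z$ and $P^z_r(y,E)\ge\eps$, then there is a measure $m$ such that
\begin{equation}\label{eq:F3}
P^z_r(x,\cdot)\le C_{R,\eps}\,P_r^z(y,\cdot)+m,\qquad 0\le m\le P^z_r(x,\cdot),\qquad m(E)\le\eps.
\end{equation}
Indeed, \eqref{eq:weights}, (C1) and the Cauchy--Schwarz inequality give $P^z_r(x,A)^2\le C_R\tP_r(x,A)$ and $\tP_r(x,A)^2\le C_RP^z_r(x,A)$ for $|x-z|\le R$. Hence (C3) holds for $P^z_r$ on this ball, with some $\delta>0$. Let $m=(P^z_r(x,\cdot)-MP^z_r(y,\cdot))^+$. It is carried by a set $A$ with $MP^z_r(y,A)\le P^z_r(x,A)\le C_R$. If $M>C_R/\delta$, then $P^z_r(y,A)<\delta$, so that $m(E)\le P^z_r(x,A)<\eps$.

\medskip\noindent\textit{Step 2: proof of (a).}\\
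We show that, for a suitable $H\ge1$, the class of bounded measurable functions $f\ge0$ satisfying
\begin{equation}\label{eq:cone}
f(x)\le He^{K|x-y|}f(y),\qquad\forall x\in E,\ y\in G,
\end{equation}
is preserved by $P_r$. As it contains $1$, it then contains $u_t$ for all $t\in\TT$, and (a) follows.

Let $f$ satisfy \eqref{eq:cone}, fix $y\in G$, and write $P=P_r^y$. By \eqref{eq:F2}, there is $y'\in G\cap B(\ph_ry,R_0)$ with $f(y')\le Pf(y)/c_1$. Therefore
\begin{equation}\label{eq:fbound}
f(v)\le CHe^{K|v-\ph_ry|}\,Pf(y),\qquad\forall v\in E.
\end{equation}
By \eqref{eq:F1}, $Pf(x)\le C_1He^{(K-1)|x-y|}Pf(y)$, with $C_1>1$ independent of $H$. This is the required inequality when $|x-y|\ge R:=\log C_1$.

If $|x-y|<R$, apply \eqref{eq:F3} with some $\eps\le c_1$. By \eqref{eq:fbound}, the Cauchy--Schwarz inequality and \eqref{eq:F1} with $p=2K$, we have $m(f)\le C_2H\sqrt\eps\,Pf(y)$, with $C_2$ independent of $H$ and $\eps$. Hence
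\[
Pf(x)\le\big(C_{R,\eps}+C_2H\sqrt\eps\big)Pf(y).
\]
Choose first $\eps$ with $C_2\sqrt\eps\le1/2$, and then $H\ge1\vee2C_{R,\eps}$. This completes the step.

Let $A_z=G\cap B(\ph_ry(z),R_0)$. By (a), $u_t\ge c\,\ub_t(\ph_rz)$ on $A_z$. Together with \eqref{eq:F2}, and with (a) and \eqref{eq:F1} for the upper bound, this gives
\begin{equation}\label{eq:onestep}
\ub_{t+r}(z)\asymp g_r(z)\,\ub_t(\ph_rz),\qquad t\in\TT.
\end{equation}

\medskip\noindent\textit{Step 3: proof of (b).}\\
Sample the conditioned process along a partition with steps in $[1,2]$. This gives a time-inhomogeneous Markov chain. When the step has length $r$ and the time left after it is $t\in\TT$, its kernel is
\[
Q(x,dv)=P_r(x,dv)\,\frac{u_t(v)}{u_{t+r}(x)}.
\]
Write $\psi=\psi_{t+r,z}$ and $\psi'=\psi_{t,\ph_rz}$. By \eqref{eq:onestep},
\[
Q\psi'(x)\le a(x)\psi(x),\qquad a(x)=Ce^{-(K+1)|x-z|}P_r^z\big(e^{(K+1)|\cdot-\ph_rz|}\big)(x).
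\]
By \eqref{eq:F1}, $a(x)\le Ce^{-|x-z|}$. By the Cauchy--Schwarz inequality, $a(x)\le C_RP^z_r(x,E)^{1/2}$ when $|x-z|\le R$. So there are $R\ge R_0$ and $\eps\le c_1/2$ such that $a(x)\le1/2$, unless $|x-z|\le R$ and $P_r^z(x,E)\ge\eps$.

In the remaining case, apply \eqref{eq:F3} to the pair $(y(z),x)$. With \eqref{eq:F2} it gives $P^z_r(x,A_z)\ge c$. Hence $u_{t+r}(x)\ge cg_r(z)\ub_t(\ph_rz)\ge c\,\ub_{t+r}(z)$, so that $\psi(x)\le C$. In all cases,
\begin{equation}\label{eq:drift}
Q\psi'\le\tfrac12\psi+C_0.
\end{equation}
Iterating along the orbit of $z$, and using $\psi\ge c$, we obtain (b).

\medskip\noindent\textit{Step 4: proof of (c).}\\
Let $M=8C_0$. We first find $\delta>0$ such that $Q(x,\cdot)$ and $Q(x',\cdot)$ have a common part of mass $\delta$ whenever $\psi(x),\psi(x')\le M$.

For such an $x$, $|x-z|$ is bounded and $u_{t+r}(x)\ge\ub_{t+r}(z)/M$. On the other hand, (a), \eqref{eq:F1}, \eqref{eq:onestep} and the Cauchy--Schwarz inequality give $u_{t+r}(x)\le C\ub_{t+r}(z)P^z_r(x,E)^{1/2}$. Thus $P_r^z(x,E)\ge\eps$ for a fixed $\eps\le c_1/4$, and the same holds for $x'$.

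Apply \eqref{eq:F3} to the pairs $(y(z),x)$ and $(y(z),x')$, and call the remainders $m$ and $m'$. The restriction of $(P^z_r(y(z),\cdot)-m-m')^+$ to $A_z$ has mass at least $c_1/2$. It is dominated by both $CP^z_r(x,\cdot)$ and $CP^z_r(x',\cdot)$. On $A_z$, the density $g_r(z)u_t/u_{t+r}(x)$ of $Q(x,\cdot)$ with respect to $P^z_r(x,\cdot)$ is bounded below, by (a) and \eqref{eq:onestep}. The same is true for $x'$, and this gives $\delta$.

We conclude as in \cite{HM}. Let $\vartheta=\delta/(2C_0)$ and $\Psi=\psi(x)+\psi(x')$. Suppose that $|f(v)-f(v')|\le2+\vartheta\psi'(v)+\vartheta\psi'(v')$ for all $v,v'$. By \eqref{eq:drift},
\[
|Qf(x)-Qf(x')|\le
\begin{cases}
2(1-\delta)+\vartheta(\Psi/2+2C_0)=2-\delta+\vartheta\Psi/2&\text{if }\Psi\le M,\\
2+\vartheta(\Psi/2+2C_0)\le2+3\vartheta\Psi/4&\text{if }\Psi>M.
\end{cases}
\]
Both bounds are at most $\gamma_0(2+\vartheta\Psi)$ for a constant $\gamma_0<1$. Start from $|f|\le1$ at the final time and iterate over the partition, which has at least $t/2$ steps. This proves (c).
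\end{proof}

We will use the identity
\begin{equation}\label{eq:id}
\EE_x[\psi_{\ell,z}(X_s)\mid s+\ell<\td]=\frac{\ub_\ell(z)\,P_s\big(e^{(K+1)|\cdot-z|}\big)(x)}{u_{s+\ell}(x)}\ge\frac{\ub_\ell(z)\,u_s(x)}{u_{s+\ell}(x)}.
\end{equation}
For $x\in G$ we have $\psi_{t,x}(x)\le C$. Hence, for $x\in G$ and $s,\ell\in\TT$,
\begin{equation}\label{eq:good}
\Phi_s\delta_x\big(e^{(K+1)|\cdot-\ph_sx|}\big)\le C,\qquad u_{s+\ell}(x)\asymp u_s(x)\,\ub_\ell(\ph_sx).
\end{equation}
The first bound is (b) with $\ell=0$. The upper bound on $u_{s+\ell}$ follows from it and (a), and the lower bound follows from (b) and \eqref{eq:id}. The next result deals with starting points outside $G$.

\begin{prop}\label{prop:B}
There are measurable functions $B_t$ on $E$, $t\ge2$, such that
\begin{equation}\label{eq:B}
\EE_x[\psi_{\ell,\ph_sx}(X_s)\mid s+\ell<\td]\le B_{s+\ell}(x),\qquad x\in E,\ s\ge2,\ \ell\in\TT.
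\end{equation}
They are bounded on $G\cup(E\setminus E_0)$, uniformly in $t$, and $\sup_{t\ge2}\mu^t(B_t)<\infty$ for every probability measure $\mu$ on $E$. In particular,
\begin{equation}\label{eq:shadow}
\EE_\mu\big[\,|X_s-\ph_sX_0|\ \big|\ s+\ell<\td\big]\le C_\mu,\qquad s\ge2,\ \ell\in\TT.
\end{equation}
\end{prop}

\begin{proof}
By (b) applied from time $1$, \eqref{eq:B} holds with $B_t(x)=C\,\EE_x[\psi_{t-1,\ph_1x}(X_1)\mid t<\td]$. Let $n(x)=\EE_x[e^{(K+K_1+1)\Delta_1};1<\ttau]$. By \eqref{eq:weights} and \eqref{eq:id},
\begin{equation}\label{eq:Bup}
B_t(x)u_t(x)\le Cg_1(x)\,\ub_{t-1}(\ph_1x)\,n(x).
\end{equation}
By (a), \eqref{eq:weights} and the Cauchy--Schwarz inequality,
\[
\frac{u_t(x)}{g_1(x)\,\ub_{t-1}(\ph_1x)}\ge c\,\EE_x\big[e^{-(K+K_1)\Delta_1};\tX_1\in G\big]\ge c\,\frac{\tP_1(x,G)^2}{n(x)}.
\]
So $B_t(x)\le C(n(x)/\tP_1(x,G))^2$, which is bounded on $G\cup(E\setminus E_0)$ by (C1), (C2) and (C4).

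On the bounded set $E_0$, \eqref{eq:Bup} gives $B_tu_t\le C\ub_{t-1}(0)$. Moreover $\mu P_1$ charges a bounded subset of $G$, so (a) gives
\begin{equation}\label{eq:mulow}
\mu(u_t)\ge c_\mu\,\ub_{t-1}(0).
\end{equation}
Hence $\mu^t(B_t)$ is bounded in $t$.
\end{proof}

\section{Proof of the results of Section~\ref{sec:results}}\label{sec:proofs}

\subsection{Proof of Propositions~\ref{prop:pi} and~\ref{prop:unif}}

Let $x\in E$, $\ell\ge1$, $t\ge\ell+2$ and $z'\in S$. The Markov property gives $\Phi_t\delta_x=\EE_x[\Phi_\ell\delta_{X_{t-\ell}}\mid t<\td]$. Apply Theorem~\ref{thm:follow}(c) with base point $\ph_{t-\ell}x$, and then \eqref{eq:B} and Theorem~\ref{thm:follow}(a). We get
\[
\|\Phi_t\delta_x-\Phi_\ell\delta_{y(z')}\|_{TV}\le C\gamma^\ell\big(B_t(x)+e^{(2K+1)|\ph_{t-\ell}x-z'|}\big).
\]
For $z\in\cA$, take $x=y(\ph_{-t}z)$ and $z'=\ph_{-\ell}z$. The right side is then at most $C\gamma^\ell$. So $\Phi_\ell\delta_{y(\ph_{-\ell}z)}$ converges in total variation to a limit $\pi_z$, with error at most $C\gamma^\ell$. It follows that, for all $x\in E$ and $z\in\cA$,
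\begin{equation}\label{eq:key}
\|\Phi_t\delta_x-\pi_z\|_{TV}\le C\gamma^\ell\big(B_t(x)+e^{(2K+1)|\ph_{t-\ell}x-\ph_{-\ell}z|}\big),\qquad\ell\ge1,\ t\ge\ell+2.
\end{equation}

If $\ph_{t_n}x_n\to z$, then $\ph_{t_n-\ell}x_n\to\ph_{-\ell}z$, because $\ph_\ell^{-1}$ is continuous. Letting $n\to\infty$ and then $\ell\to\infty$ in \eqref{eq:key} proves the convergence stated in Proposition~\ref{prop:pi}. Taking $x=y(\ph_{-t}z')$ with $z'\in\cA$ and letting $t\to\infty$ gives
\[
\|\pi_{z'}-\pi_z\|_{TV}\le C\gamma^\ell e^{(2K+1)|\ph_{-\ell}z'-\ph_{-\ell}z|},
\]
which proves continuity.

Now let $x_n=y(\ph_{-n}z)$. Then $\Phi_n\delta_{x_n}\to\pi_z$ and $\Phi_{n+t}\delta_{x_n}\to\pi_{\ph_tz}$. The map $\Phi_t$ is continuous in total variation, so \eqref{eq:equiv} holds. Passing to the limit in \eqref{eq:good} yields
\begin{equation}\label{eq:piw}
\pi_z\big(e^{(K+1)|\cdot-z|}\big)\le C,\qquad w_\ell(z)\asymp\ub_\ell(z),\qquad z\in\cA,\ \ell\ge1.
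\end{equation}
This proves Proposition~\ref{prop:pi}. Since $w_\ell(0)=e^{-\lambda_0\ell}$, we also obtain
\begin{equation}\label{eq:lambda0}
\ub_\ell(z)\asymp e^{-\lambda_0\ell}\quad\text{for $\ell\ge1$ and $z$ in any fixed bounded subset of $S$}.
\end{equation}
In particular $w_s(\theta)\asymp e^{-\lambda_0s}$ for $s\ge0$ and $\theta\in\Sigma$.

We turn to Proposition~\ref{prop:unif}. If $\ph_{t_0}(S)$ is bounded, take $z=0$ and $\ell=t-t_0-2$ in \eqref{eq:key}. This gives $\sup_x\|\Phi_t\delta_x-\alpha\|_{TV}\le C\gamma^t$, and $\Phi_t\mu$ is a mixture of the $\Phi_t\delta_x$. Conversely, under uniform convergence there are $t\ge1$ and a ball to which every $\Phi_t\delta_x$ gives mass at least $1/2$. By \eqref{eq:good}, $\ph_t(G)$ is bounded, and hence so is $\ph_t(S)$.\qed

\subsection{Proof of Theorems~\ref{thm:class} and~\ref{thm:doa}}\label{sec:mainproof}

Call a finite measure $\rho$ on $\cA$ \emph{$\lambda$-invariant} if $(\ph_s)_*(w_s\rho)=e^{-\lambda s}\rho$ for all $s\ge0$.

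\medskip\noindent\textit{Step 1: limits of $R_t\mu$ give limits of $\Phi_t\mu$.}\\
Assume that
\begin{equation}\label{eq:tight}
\lim_{M\to\infty}\limsup_{t\to\infty}R_t\mu(|z|>M)=0,
\end{equation}
and that $R_{t_n}\mu\to\rho$ for some $t_n\to\infty$. We show that $\rho(\cA)=1$ and that $\Phi_{t_n}\mu\to\pi(\rho)$ in total variation.

Fix $\ell\ge1$. By \eqref{eq:id} and \eqref{eq:B}, $\ub_\ell(\ph_{t-\ell}x)u_{t-\ell}(x)\le B_t(x)u_t(x)$. Integrating against $\mu$,
\[
R_{t-\ell}\mu(\ub_\ell)\ \mu(u_{t-\ell})\le C_\mu\,\mu(u_t).
\]
The function $\ub_\ell$ is bounded below on bounded sets. So \eqref{eq:tight} shows that $\mu(u_{t-\ell})/\mu(u_t)$ is bounded for large $t$. As $u_t\le u_{t-\ell}$, we get $\mu^t\le C_{\mu,\ell}\,\mu^{t-\ell}$. Using \eqref{eq:tight} again, for each $\eps>0$ there is a compact $F\subset S$ with $\mu^t(\ph_{t-\ell}x\in F)\ge1-\eps$ for large $t$. Since $\ph_\ell(F)$ is compact, $\rho(\ph_\ell(F))\ge1-\eps$. Hence $\rho(\ph_\ell(S))=1$ for all $\ell$, that is, $\rho(\cA)=1$.

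By Skorokhod's theorem and the injectivity of $\ph_{t_n}$, there are random variables $x_n$ with law $\mu^{t_n}$ and $\xi$ with law $\rho$ such that $\ph_{t_n}x_n\to\xi$ almost surely. Then $\ph_{t_n-\ell}x_n\to\ph_{-\ell}\xi$, and $\EE B_{t_n}(x_n)\le C_\mu$. Total variation distances are bounded, so \eqref{eq:key} gives $\limsup_n\EE\|\Phi_{t_n}\delta_{x_n}-\pi_\xi\|_{TV}\le C_\mu\gamma^\ell$ for every $\ell$. Therefore
\begin{equation}\label{eq:skor}
\EE\|\Phi_{t_n}\delta_{x_n}-\pi_\xi\|_{TV}\to0.
\end{equation}
The claim follows, because $\Phi_{t_n}\mu=\EE\,\Phi_{t_n}\delta_{x_n}$.

\medskip\noindent\textit{Step 2: equivalence of (i), (ii) and (iii).}\\
A limit of $\Phi_t\mu$ in total variation is a QSD, by continuity of $\Phi_s$. So Step~1 shows that (iii) implies (ii), and (ii) clearly implies (i).

Assume (i), with limit $\nu$. By \eqref{eq:shadow} with $\ell=0$, \eqref{eq:tight} holds. By Step~1, every sequence of times tending to infinity has a subsequence along which $\Phi_t\mu$ converges in total variation. The limit must be $\nu$, so (ii) holds.

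Under $\PP_\mu(\cdot\mid s+\ell<\td)$, the variable $\ph_\ell X_s$ has law $R_\ell(\Phi_s\mu)$, and $\ph_\ell(\ph_sX_0)$ has law $R_{s+\ell}\mu$. Let $d_{BL}$ be the bounded Lipschitz distance, which is complete and metrizes weak convergence. By \eqref{eq:shadow} and the contraction property of $\ph_\ell$,
\[
d_{BL}\big(R_{s+\ell}\mu,\,R_\ell(\Phi_s\mu)\big)\le C_\mu e^{-\omega\ell},\qquad s\ge2,\ \ell\ge1.
\]
By (ii), $R_\ell(\Phi_s\mu)\to R_\ell\nu$ as $s\to\infty$. Hence $\limsup_{t}d_{BL}(R_t\mu,R_\ell\nu)\le C_\mu e^{-\omega\ell}$. So $R_t\mu$ is Cauchy, which proves (iii), and
\begin{equation}\label{eq:samelimit}
\lim_{t\to\infty}R_t\mu=\lim_{\ell\to\infty}R_\ell\nu.
\end{equation}

\medskip\noindent\textit{Step 3: QSDs correspond to invariant measures.}\\
Suppose that $R_t\mu\to\rho$, and let $\lambda$ be the rate of the QSD $\pi(\rho)$. For bounded continuous $f$ and $s\ge0$, \eqref{eq:skor} gives
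\[
R_{t_n+s}\mu(f)=\frac{\EE\big[f(\ph_{t_n+s}x_n)\,\Phi_{t_n}\delta_{x_n}(u_s)\big]}{\EE\big[\Phi_{t_n}\delta_{x_n}(u_s)\big]}\longrightarrow\frac{\rho(w_s\,f\circ\ph_s)}{\rho(w_s)}.
\]
The left side also tends to $\rho(f)$, and $\rho(w_s)=\pi(\rho)(u_s)=e^{-\lambda s}$. So $\rho$ is $\lambda$-invariant. Taking for $\mu$ a QSD with rate $\lambda$, we see that every such QSD is $\pi(\rho)$ for a $\lambda$-invariant probability measure $\rho$.

Conversely, let $\rho$ be a $\lambda$-invariant probability measure. By \eqref{eq:equiv}, $\nu=\pi(\rho)$ is a QSD with rate $\lambda$. For $t\ge1$, consider the probability measure $e^{\lambda t}u_t(x)\pi_z(dx)\rho(dz)$. Under it, $\ph_tz$ has law $\rho$ and $\ph_tx$ has law $R_t\nu$. By Theorem~\ref{thm:follow}(a) and \eqref{eq:piw},
\[
\int|x-z|\,u_t(x)\,\pi_z(dx)\le C\ub_t(z)\le Cw_t(z).
\]
Hence $d_{BL}(R_t\nu,\rho)\le Ce^{-\omega t}$, and $\nu$ determines $\rho$.

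Thus $\pi$ is a bijection from the $\lambda$-invariant probability measures onto the QSDs with rate $\lambda$. By \eqref{eq:samelimit} and Step~1, $\mu$ is attracted to $\pi(\rho)$ if and only if $R_t\mu\to\rho$.

\medskip\noindent\textit{Step 4: description of the invariant measures.}\\
The restrictions of a $\lambda$-invariant measure to $\{0\}$ and to $\cA\setminus\{0\}$ are $\lambda$-invariant. The measure $\delta_0$ is $\lambda$-invariant exactly when $\lambda=\lambda_0$.

On $\cA\setminus\{0\}$, use the coordinates $z=\ph_s\theta$. By the multiplicative property of $w$, a finite measure $\rho$ is $\lambda$-invariant if and only if $e^{-\lambda s}w_s(\theta)^{-1}\rho(ds,d\theta)$ is invariant under translations in $s$. This measure is finite on $[0,1]\times\Sigma$, so it is then of the form $ds\,\zeta'(d\theta)$. Hence
\[
\rho(ds,d\theta)=e^{\lambda s}w_s(\theta)\,ds\,\zeta'(d\theta).
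\]
If $\rho\neq0$, its finiteness forces $\lambda<\lambda_0$, because $w_s(\theta)\asymp e^{-\lambda_0s}$ for $s\ge0$. It also forces $\zeta'$ to be carried by $\Sigma_\lambda$. So the invariant probability measures are $\delta_0$ and the $\rho_{\lambda,\zeta}$, and $\zeta$ is recovered as the law of $\theta$.

Finally, $w_{-s}(\theta)$ is nondecreasing in $s$. So $\theta\in\Sigma_\lambda$ if $\lambda>\limsup_s s^{-1}\log w_{-s}(\theta)$, and $\theta\notin\Sigma_\lambda$ if the reverse strict inequality holds. This gives the statements about $\lambda_*$.\qed

\subsection{Proof of Theorem~\ref{thm:explicit}}

\noindent\textit{Step 1: the survival probability while the orbit is far away.}\\
We show that, for some $M_0>1$,
\begin{equation}\label{eq:far}
\Big|\log\frac{u_t(x)}{u_t^*(x)}\Big|\le C|\ph_tx|^{-\chi},\qquad x\in G,\ t\in\TT,\ |\ph_tx|\ge M_0.
\end{equation}
From \eqref{eq:slow} we have $|\kappa(v)-k(z)|\le C(1+|v-z|)(1+|z|)^{-\chi}$ for all $v,z$. For $|v-z|\le|z|/2$ this follows from the mean value theorem, and otherwise from $k(v)\le C(1+|v|)^{1-\chi}$.

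Let $r\in[1,2]$ and $z\in S$, with $M=|\ph_rz|$ large. Start the unabsorbed diffusion $Y$ from $v\in D$, and let $\Gamma=\sup_{s\le r}|Y_s-\ph_sz|$. Then $\EE_ve^\Gamma\le Ce^{|v-z|}$. There is no absorption before time $r$ if $\Gamma<M-R_*$. The integrals of $\kappa(Y_s)$ and $k(\ph_sz)$ over $[0,r]$ differ by at most $CM^{-\chi}(1+\Gamma)$. Hence
\[
\Big|\frac{u_r(v)}{u^*_r(z)}-1\Big|\le CM^{-\chi}e^{|v-z|}.
\]
Take $z=\ph_sx$ with $s\in\TT$, and integrate against $\Phi_s\delta_x(dv)$. By \eqref{eq:good},
\[
\Big|\frac{u_{s+r}(x)}{u_s(x)\,u_r^*(\ph_sx)}-1\Big|\le C|\ph_{s+r}x|^{-\chi}.
\]
Multiply these estimates along a partition of $[0,t]$. Since $|\ph_sx|\ge e^{\omega(t-s)}|\ph_tx|$, the errors are bounded by a geometric series, and \eqref{eq:far} follows.

\medskip\noindent\textit{Step 2: a global comparison.}\\
We show that $u_t\asymp u_t^*$ on $G$, uniformly in $t\ge1$. Let $n$ be the largest integer in $[0,t-1]$ with $|\ph_nx|\ge M_0$, or $n=0$ if there is none. Put $z=\ph_nx$. By \eqref{eq:good} and \eqref{eq:far}, $u_t(x)\asymp u_n^*(x)\ub_{t-n}(z)$.

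If $t-n<2$, then $\ub_{t-n}(z)\asymp g_{t-n}(z)$ by \eqref{eq:onestep}. Otherwise $|\ph_1z|<M_0$, and $\ub_{t-n}(z)\asymp g_1(z)e^{-\lambda_0(t-n-1)}$ by \eqref{eq:onestep} and \eqref{eq:lambda0}. Now $\kappa-\kappa^*$ is bounded, and $u_s^*\asymp e^{-\lambda_0s}$ on bounded sets. So $\ub_{t-n}(z)\asymp u^*_{t-n}(z)$ in both cases, as required.

On the bounded set $D\setminus G$ we have $u_t\le Ce^{-\lambda_0t}\asymp u_t^*$. Also $\mu(u_t)\ge c_\mu e^{-\lambda_0t}$ by \eqref{eq:mulow}. Altogether, for $t\ge2$,
\begin{equation}\label{eq:comp}
u_t\le Cu_t^*\ \text{ on }D,\qquad u_t\ge cu_t^*\ \text{ on }G,\qquad\mu(u_t)\ge c_\mu\,\mu(u_t^*).
\end{equation}

\medskip\noindent\textit{Step 3: the limit of the ratio.}\\
Let $t_n\to\infty$ and $x_n\in D$, with $\ph_{t_n}x_n\to z\in\cA\setminus\{0\}$. Then $|x_n|\to\infty$, so $x_n\in G$ for large $n$. For fixed large $\ell$, write
\[
\frac{u_{t_n}(x_n)}{u^*_{t_n}(x_n)}=\frac{u_{t_n-\ell}(x_n)}{u^*_{t_n-\ell}(x_n)}\cdot\frac{\Phi_{t_n-\ell}\delta_{x_n}(u_\ell)}{u_\ell^*(\ph_{t_n-\ell}x_n)}.
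\]
By \eqref{eq:far}, the logarithm of the first factor is eventually $O(|\ph_{-\ell}z|^{-\chi})$. By Proposition~\ref{prop:pi} and the continuity of $u_\ell^*$, the second factor tends to $h_\ell(z)=w_\ell(\ph_{-\ell}z)/u_\ell^*(\ph_{-\ell}z)$. Such sequences exist for every $z$: take $x_n=\ph_{-n}z$ with $n$ large. It follows that $h(z)=\lim_\ell h_\ell(z)$ exists and that
\begin{equation}\label{eq:h}
u_{t_n}(x_n)/u_{t_n}^*(x_n)\to h(z).
\end{equation}
By \eqref{eq:comp}, $h\asymp1$. The definition of $h_\ell$ gives
\begin{equation}\label{eq:cohom}
h(\ph_sz)\,u_s^*(z)=h(z)\,w_s(z),\qquad z\in\cA\setminus\{0\},\ s\ge0.
\end{equation}
In particular $w_s\asymp u_s^*$ on $\cA\setminus\{0\}$, which yields the formula for $\Sigma_\lambda$.

\medskip\noindent\textit{Step 4: conclusion.}\\
A QSD $\rho^*$ of $Z$ is carried by $\ph_s(S)$ for every $s$, hence by $\cA$. The computation of Step~4 in Subsection~\ref{sec:mainproof}, with $u^*$ in place of $w$, shows that either $\rho^*=\delta_0$ or $\rho^*(\{0\})=0$. Put $\rho=\delta_0$ in the first case and $\rho=h\rho^*/\rho^*(h)$ in the second. By \eqref{eq:cohom}, this is a bijection from the QSDs of $Z$ with rate $\lambda$ onto the $\lambda$-invariant probability measures. We set $\nu=\pi(\rho)$. By Theorem~\ref{thm:doa}, it remains to show that $R_t\mu\to\rho$ if and only if $R^*_t\mu\to\rho^*$.

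Let first $\rho=\delta_0$. For each $\eps>0$, the set $\ph_t(D\setminus G)$ lies in $B(0,\eps)$ for large $t$. By \eqref{eq:comp}, $R_t\mu(|z|>\eps)$ and $R_t^*\mu(|z|>\eps)$ are then comparable, which settles this case.

Let now $\rho\ne\delta_0$, with rate $\lambda<\lambda_0$. If $R_t^*\mu\to\rho^*$, then Skorokhod's theorem, \eqref{eq:h} and the bound $u_t\le Cu_t^*$ give
\[
\mu(u_t\,f\circ\ph_t)/\mu(u_t^*)\to\rho^*(hf)
\]
for bounded continuous $f$. So $R_t\mu\to\rho$.

Conversely, suppose that $R_t\mu\to\rho$. Then $\mu(u_{t+1})/\mu(u_t)\to e^{-\lambda}$, so $\mu(u_t^*\one_{D\setminus G})=O(e^{-\lambda_0t})=o(\mu(u_t))$. On $G$ the ratio $u_t^*/u_t$ is bounded. The same argument gives $\mu(u_t^*\,f\circ\ph_t)/\mu(u_t)\to\rho(f/h)$, and so $R_t^*\mu\to\rho^*$.\qed

\subsection{Proof of Corollary~\ref{cor:tail}}

Here $u_t^*(x)=e^{-\lambda_0(t-T(x))^+}$. In the coordinates $z=\ph_s\theta$, the QSDs of $Z$ other than $\delta_0$ are proportional to
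\begin{equation}\label{eq:detqsd}
e^{\lambda s-\lambda_0s^+}\,ds\,\zeta(d\theta),
\end{equation}
where $\lambda\in(0,\lambda_0)$ and $\zeta$ is a probability measure on $\Sigma$. This gives (i) and fixes the labelling. These coordinates extend to a homeomorphism between $\RR^d\setminus\{0\}$ and an open subset of $\RR\times\{|\theta|=1\}$. For $|x|>1$, the point $\ph_tx$ has coordinates $(t-T(x),\Theta(x))$.

If $R_t^*\mu$ converges to the normalization of \eqref{eq:detqsd}, restricting to $\{s<0\}$ gives the condition in (ii). Conversely, assume this condition and let $F(t)=\mu(T>t)$. Then $F(t+s)/F(t)\to e^{-\lambda s}$. Applying the condition at time $t-s_0$ shows that $(\ph_t)_*(u_t^*\mu)/F(t)$ converges to $\lambda$ times \eqref{eq:detqsd} on $\{s<s_0\}$, for every $s_0$. Fix $\lambda'\in(\lambda,\lambda_0)$. Then $F(t-s)\le Ce^{\lambda's}F(t)$ for $0\le s\le t$. So the remaining mass, including that coming from the unit ball, is at most $Ce^{-(\lambda_0-\lambda')s_0}$ for $t\ge s_0$. This proves (ii).

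For (iii), note that $\mu(u_t^*)=e^{-\lambda_0t}U(t)+F(t)$. Therefore $R_t^*\mu\to\delta_0$ if and only if, for every $s>0$,
\[
U(t)-U(t-s)+e^{\lambda_0t}F(t)=o(U(t)).
\]
This implies $U(t+1)/U(t)\to1$. Conversely, that limit gives $U(t)-U(t-s)=o(U(t))$. For each small $\eta>0$ and large $t$, it also gives
\[
e^{\lambda_0t}F(t)\le\sum_{j\ge0}e^{-\lambda_0j}\big(U(t+j+1)-U(t+j)\big)\le\eta\,U(t)\sum_{j\ge0}e^{-\lambda_0j}(1+\eta)^j.
\]
This proves (iii).

If $T$ is bounded on $D$, then $U$ is eventually constant for every $\mu$. Otherwise, choose $x_n\in D$ with $T(x_{n+1})\ge T(x_n)+n^2$. For $\mu=\sum_{n\ge1}2^{-n}\delta_{x_n}$, the ratio $U(t+1)/U(t)$ is unbounded. This proves (iv).\qed

\end{document}
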